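\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tO}{\widetilde O}

\title{Label propagation below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In label propagation, every vertex of a graph starts with its own label and repeatedly adopts the most frequent label in its closed neighborhood. We study the deterministic version, Max-LPA, in which ties are resolved by a fixed order on the labels. On the binomial random graph $\mb G(n,p)$ it was known to reach consensus when $np/n^{2/3}\to\infty$. Kiwi, Lichev, Mitsche, and Pra\l at reached $np\ge n^{5/8+\varepsilon}$ for a randomized variant, and raised the problem of passing below $np=n^{1/2}$.

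We prove that Max-LPA reaches consensus within nine rounds, with high probability, when $np=(cn\log n)^{1/3}$ and $0.45\le c\le0.49$. The winner is determined after the first round. The theorem covers this window only, and not every larger density.

The proof adapts the iterative revelation of opinion histories that Goel and Sah developed for majority dynamics. Here there are polynomially many classes, so we control the conditional law by monotonicity instead of graph enumeration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Label propagation, proposed by Raghavan, Albert, and Kumara \cite{RAK07}, is a widely used heuristic for finding communities in a network. Vertices copy the label that is most popular around them, and the surviving labels are reported as communities. The first test of such a method is whether it reports a single community on a random graph with no planted structure.

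We consider the following version. Let $G$ be a graph on $[n]$, and let $N[v]$ be the closed neighborhood of $v$. Put $\ell_0(v)=v$. In round $t+1$, all vertices simultaneously set
\[
\ell_{t+1}(v)=\min\Big(\operatorname*{arg\,max}_{b}\ \big|\{u\in N[v]:\ell_t(u)=b\}\big|\Big).
\]
This is the algorithm \emph{Max-LPA}. It is usually described with distinct random labels and with ties going to the largest one; on $\mb G(n,p)$ the two descriptions are equivalent. By a theorem of Poljak and S\r ura \cite{PS83}, the process eventually has period one or two. It \emph{reaches consensus} if all labels become equal.

The rigorous study of Max-LPA was begun by Kothapalli, Pemmaraju, and Sardeshmukh \cite{KPS13}. They proved consensus on $\mb G(n,p)$ for $np\ge n^{3/4+\varepsilon}$ and conjectured that $np\ge C\log n$ suffices. Knierim, Lengler, Pfister, Schaller, and Steger \cite{KLPSS19} disproved the conjecture: for some small $\varepsilon>0$, consensus fails even at $np=n^\varepsilon$. Their simulations suggest a transition near $np=n^{1/5}$. Kiwi, Lichev, Mitsche, and Pra\l at \cite{KLMP} proved consensus for $np/n^{2/3}\to\infty$. For the variant in which ties after the first round are broken uniformly at random, they reached $np\ge n^{5/8+\varepsilon}$.

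After one round the largest classes have about $np$ vertices, so a typical vertex sees a given label at most about $np^2$ times on average. All of these consensus proofs need that number to be large. The authors of \cite{KLMP} expect their method to extend to $np\ge n^{1/2+\eta}$, and they leave the next step open.

\begin{problem*}[{\cite[Section~1]{KLMP}}]
Break the $n^{1/2}$ barrier: prove that label propagation reaches consensus on $\mb G(n,p)$ at an average degree below $n^{1/2}$.
\end{problem*}

They state the problem while discussing their randomized variant, and motivate it by the simulations of Max-LPA in \cite{KLPSS19}. We address it for Max-LPA.

There is a parallel line of work on the process with two labels, known as majority dynamics \cite{BCOTT16,CKLT23}. It too was limited for a long time to arguments that follow only a few rounds. Goel and Sah \cite{GS26} recently proved unanimity at every polynomial average degree by revealing the histories of the vertices one round at a time. Their strategy is our starting point.

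\subsection{Main result}

Write $s_1(b)$ for the number of vertices with label $b$ after the first round.

\begin{theorem}\label{thm:main}
Let $0.45\le c\le0.49$ and $np=(cn\log n)^{1/3}$, and run Max-LPA on $G\sim\mb G(n,p)$. With probability $1-o(1)$, uniformly in $c$, all vertices have the same label from round $9$ onward. This label is the maximizer of
\[
s_1(b)^2e^{-b/K}\quad\text{over }1\le b\le K,\qquad\text{where }K=\frac{8n^{c/2}}{(c\log n)^2}.
\]
\end{theorem}

The smallest exponent at which Max-LPA is known to reach consensus thus drops from $2/3$ to $1/3$. If consensus has a threshold in $np$, then that threshold is $O((n\log n)^{1/3})$.

The scope of the theorem is limited in two ways. Consensus is not known to be monotone in $p$, and we prove nothing about densities outside the stated window. Also, the proof uses the fixed tie-breaking order in an essential way, so the problem for the randomized variant is not resolved here.

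\subsection{Overview of key ideas}

Write $d=np$. From \cite{GS26} we take the following plan: condition on the label histories, compare the next round with a model of independent binomial rows, remove the unknown main term by a symmetry between labels, and follow the first-order response to a small lead until an expansion argument takes over. The idea that the lead comes from the gap between the largest first-round classes is due to \cite{KLMP}.

\subsubsection{Revealing histories}
The enumeration formulas used in \cite{GS26} apply to a bounded number of classes, and we have polynomially many. We reveal less: the labels, and for each vertex the edges that voted for its new label. The remaining edges are then conditioned on a decreasing event, so Harris's inequality gives upper bounds. For lower bounds we show that almost every absent edge could be inserted without changing the history.

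\subsubsection{Jumping over the barrier}
In our window, a typical vertex sees order $\log n$ labels twice in round $2$. A polynomially small fraction, about $\phi=n^{-c/4}$, sees no label twice. For these vertices the tie-breaking rule alone decides, and they all move to the first $d$ or so labels. In round $3$ these classes are seen twice by almost everyone, but are rarely seen three times. Tie-breaking now hands a constant fraction of the graph to the first $\phi^{-2}$ or so labels. A vertex then sees each of these labels about $d\phi^2$ times, which is a positive power of $n$.

\subsubsection{Amplification of the lead}
After round $3$, one label leads by a relative margin of about $d^{-1/2}$. If a typical vertex sees each leading label $\mu$ times, the next round multiplies this margin by about $\sqrt\mu$. We never compute the class sizes to the accuracy of the margin. Instead we show that any two labels face almost the same competition at every vertex, so that this competition cancels when they are compared.

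\subsubsection{Contraction phase}
After round $5$ the lead is large enough for a deterministic spectral argument, in the manner of \cite{CKLT23,GS26}.

\subsection{Organization}
Section~\ref{sec:setup} describes the law of the graph given the history. Section~\ref{sec:two} treats the first two rounds, Section~\ref{sec:jump} the third, and Section~\ref{sec:amp} the fourth and fifth. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\subsection{Notation and conventions}

Let $L=\log n$. We write $X\lesssim Y$ or $X=\tO(Y)$ if $|X|\le L^{O(1)}Y$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. We write $X\ll Y$ if $X\le n^{-\eta}Y$. Here $\eta>0$ is a small absolute constant that may decrease from line to line. Put
\begin{gather*}
\phi=e^{-d^3/4n}=n^{-c/4},\qquad K_3=\frac8{(c\phi L)^2}=K,\qquad\lambda=\frac d{K_3},\qquad R=\frac{K_3}{\sqrt d}=\frac{\sqrt d}\lambda,\\
\lambda_3=\lambda,\qquad\lambda_4=\lambda^{3/2},\qquad\lambda_5=\lambda^{9/4},\qquad K_t=d/\lambda_t .
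\end{gather*}
Thus $K_{t+1}=K_t/\sqrt{\lambda_t}$. Since $\lambda=d^{1-3c/2+o(1)}$, we have
\begin{equation}\label{eq:par}
n\approx d^3,\qquad p\approx d^{-2},\qquad\phi^2\approx\lambda/d,\qquad d^{6/23}\ll\lambda\ll d^{1/3}.
\end{equation}
Every comparison of parameters below follows from \eqref{eq:par}.

An event holds \emph{whp} if it fails with probability $o(1)$, and \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We take union bounds over polynomially many events of the second kind without comment. Such an event also holds w.o.p.\ conditionally on any given information, apart from a set of outcomes of probability $n^{-\omega(1)}$. We always discard those outcomes when we condition.

A sum of independent indicators with mean $M$ equals $M+\tO(\sqrt M+1)$ w.o.p. The same holds for indicators that are functions of independent edges, if each edge affects at most two of them. Indeed, Finner's inequality \cite{Fin92} gives $\mb E\prod Y_i\le\prod(\mb EY_i^2)^{1/2}$ for nonnegative functions of this kind, so Chernoff's bound holds with half the exponent. We refer to both statements as Chernoff's bound. Finally, let
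\[
T(s,j)=\mb P[\Bin(s,p)\ge j].
\]

\section{Setup}\label{sec:setup}

\subsection{Classes, votes, and special vertices}

The \emph{class} of a label $b$ at time $t$ is $V_t(b)=\{v:\ell_t(v)=b\}$, and its size is $s_t(b)$. It lies in the ball $B_t(b)$ of radius $t$ around the vertex $b$. The number of \emph{votes} for $b$ at $v$ is $\nu_t(v,b)=|N[v]\cap V_t(b)|$, and $m_{t+1}(v)=\max_b\nu_t(v,b)$. A vertex $v$ is \emph{single} if $m_2(v)=1$. The \emph{parents} of $v$ in round $t+1$ are its neighbors in $V_t(\ell_{t+1}(v))$, and $v$ is a \emph{child} of each of them.

Let $Z=\{v:v\le L^2/p\}$ and $Z_0=\{v:v\le dL\}\subseteq Z$. The vertices of
\[
\mc S=Z\cup\{v:\ell_1(v)\in Z_0\}
\]
are \emph{special}, and all others are \emph{ordinary}.

\begin{lemma}\label{lem:graph}
The following hold w.o.p.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} All degrees lie in $[0.9d,1.1d]$.
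\item\label{G2} Any two vertices are joined by $\tO(1)$ paths of length at most three.
\item\label{G3} Every vertex has at least one, and $\tO(1)$, neighbors in $Z$.
\item\label{G4} From every vertex $v$ there is at least one, and there are $\tO(1)$, paths of length at most two to $Z_0\setminus\{v\}$.
\item\label{G5} For every $b$, only $\tO(d)$ vertices $v$ satisfy $|N[v]\cap N[b]|\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Chernoff's bound. For \ref{G2}, \ref{G4}, and \ref{G5}, first expose the neighborhoods of the one or two given vertices. The relevant means are $O(d^2p)=O(L)$ in \ref{G2}, $\Theta(L^2)$ in \ref{G3} and \ref{G4}, and $O(nd^2p^2)=O(dL)$ in \ref{G5}.
\end{proof}

\begin{lemma}\label{lem:basic}
Properties \ref{G1}--\ref{G5} imply the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b1} All labels at time $1$ lie in $Z$. Every vertex has a vote at time $1$ for some label in $Z_0$, so single vertices take labels in $Z_0$ in round $2$. If $b\notin Z_0$, then $s_2(b)\lesssim d$.
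\item\label{b2} We have $|\mc S|\lesssim d^2$, and every vertex outside $Z_0$ has $\tO(1)$ special neighbors. For every $b$, we have $|B_2(b)\cap\mc S|\lesssim d$ and $|B_2(b)\cap Z_0|\lesssim1$.
\item\label{b3} We have $|B_2(b)\cap B_1(x)|\lesssim1$ for $x\notin N[b]$, and $|B_2(b)\cap B_2(x)|\lesssim d$ for $x\ne b$.
\item\label{b4} We have $\nu_1(v,b)\lesssim1$ for $b\ne v$. If $v$ is ordinary, then $\nu_2(v,b)\lesssim1$ for all $b$. Hence an ordinary vertex has $\tO(1)$ parents in rounds $1,2,3$ and $\tO(1)$ children in rounds $1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{b1} follows from \ref{G3}--\ref{G5}, since a label outside $Z_0$ needs two votes to win in round $2$. Part \ref{b2} follows from \ref{G1}, \ref{G3}, and \ref{G4}; note that only $\tO(1)$ vertices of $N[b]$ lie in $Z_0$. The first bound in \ref{b3} follows from \ref{G2}. The second follows by summing the first over the vertices of $N[x]$, of which only $\tO(1)$ lie in $N[b]$.

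The first bound in \ref{b4} is again \ref{G2}. Let $v$ be ordinary, and let $u\in V_2(b)$ be a neighbor of $v$. If $v$ were the only vertex of $N[u]\cap V_1(b)$, then $u$ would be single, and so $\ell_1(v)=b\in Z_0$, which is false. Hence $u$ is the second vertex of a path of length at most three from $v$ to $b$, and \ref{G2} applies.
\end{proof}

\subsection{The conditional law given the history}

The \emph{history} $\mc H_t$ consists of all labels up to time $t$ and all sets of parents in rounds $1,\dots,t$. An edge is \emph{planted} in $\mc H_t$ if it joins a parent to a child in one of these rounds.

\begin{lemma}[Upper comparison]\label{lem:upper}
Condition on $\mc H_t$, and on the status of any set of pairs determined by $\mc H_t$. Then every increasing event in the remaining non-planted pairs is at most as likely as it is when these pairs are independent edges with probability $p$.
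\end{lemma}
\begin{proof}
Deleting a non-planted edge does not change $\mc H_t$. Indeed, by induction on the round, every winning label keeps all its votes and no other label gains any. So the conditional law is a product measure conditioned on a decreasing event. Harris's inequality \cite{Har60}, which says that an increasing and a decreasing event are negatively correlated under a product measure, gives the claim.
\end{proof}

For the reverse comparison we must identify the edges whose insertion could change the history. For $r\ge2$, let $C_r(b)$ be the set of vertices that would choose $b$ in round $r$ if they received one more vote for it. Define
\[
I_t(v)=Z\cup\bigcup_{r=2}^t\ \bigcup_{b:\,v\in C_r(b)}V_{r-1}(b).
\]
Let $O_t(v)$ be the set of $u\ne v$ such that, for some $2\le r\le t$, the vertex $u$ would choose $\ell_{r-1}(v)$ in round $r$ if $uv$ were an edge, with all labels at time $r-1$ held fixed. The set $O_t(v)$ is determined by $\mc H_t$ and $G-v$. We have
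\begin{equation}\label{eq:dual}
O_t(v)\subseteq\bigcup_{r=2}^tC_r(\ell_{r-1}(v)),\qquad\text{and}\qquad u\in O_t(v)\ \Longrightarrow\ v\in I_t(u).
\end{equation}
Suppose that $v$ is ordinary and $u\notin I_t(v)\cup O_t(v)$. Then $uv$ is not planted, and inserting it does not change $\mc H_t$. In round $1$ this holds because $u,v\notin Z$. In later rounds it holds because neither extra vote goes to a label that then wins.

\begin{lemma}[Lower comparison]\label{lem:lower}
Given $\mc H_t$, let $v\notin V_t(b)$ be ordinary, and suppose that $|I_t(v)\cap V_t(b)|\le\iota$ w.o.p., where $\iota$ is a fixed integer. Condition further on all pairs except those between $v$ and $V_t(b)$. Then w.o.p., for every $j$, the conditional probability that $\nu_t(v,b)\ge j$ is at least
\[
T(s',j)-n^{-\omega(1)},\qquad\text{where }s'=\max\{0,\ |V_t(b)\setminus O_t(v)|-\iota\}.
\]
\end{lemma}
\begin{proof}
We use a standard comparison of reversible chains. Give each non-planted pair between $v$ and $V_t(b)$ a Poisson clock of rate one. When it rings, make the pair absent with probability $1-p$. Otherwise make it present, provided that this preserves $\mc H_t$. The conditional law is reversible for this chain, and we start the chain from it. By stationarity, w.o.p.\ the bound $|I_t(v)\cap V_t(b)|\le\iota$ holds at all times up to $L^2$.

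While this bound holds, the number $X$ of non-planted edges from $v$ to $V_t(b)$ increases at rate at least $p(s'-X)$ and decreases at rate $(1-p)X$. It therefore dominates the birth-and-death chain with exactly these rates started from $0$. At time $L^2$ that chain has law $\Bin(s',p(1-e^{-L^2}))$, which is within $n^{-\omega(1)}$ of $\Bin(s',p)$ in total variation.
\end{proof}

\subsection{Thresholds}

Fix $t$. Let $\Theta_b(v)$ be the least number of votes with which $b$ would win at $v$ in round $t+1$ against the actual votes for the other labels. If $v\notin V_t(b)$, it is determined by $\mc H_t$ and the pairs that do not meet $V_t(b)$. The symmetry between labels that we use is
\begin{equation}\label{eq:theta}
\Theta_b(v)=m_{t+1}(v)+\mathbf 1[\ell_{t+1}(v)<b]\quad\text{if }\ell_{t+1}(v)\ne b,\qquad
\Theta_b(v)\le m_{t+1}(v)\quad\text{otherwise}.
\end{equation}
In each round we will specify a small set $\mc E_t$ of exceptional vertices, and compare $s_{t+1}(b)$ with $\Phi_b(s_t(b))$, where
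\[
\Phi_b(s)=\sum_{v\notin\mc E_t}T(s,\Theta_b(v)).
\]

\section{The first two rounds}\label{sec:two}

The number of vertices outside $Z$ that take the label $b\in Z$ in round $1$ has law $\Bin(n-|Z|,p(1-p)^{b-1})$. With \ref{G3}, this gives w.o.p.
\begin{equation}\label{eq:s1}
s_1(b)=d(1-p)^{b-1}+\tO(\sqrt d)\qquad(b\in Z).
\end{equation}

\subsection{The leader}

For $b\le K_3$ put $Y_b=2\log(s_1(b)/d)-b/K_3$. From now on, $a$ denotes the maximizer of $Y_b$.

\begin{lemma}\label{lem:leader}
Whp $a\lesssim R$, $|Y_a|\lesssim d^{-1/2}$, and $Y_a-Y_b\approx(R+b)/K_3$ for all $b\le K_3$ with $b\ne a$.
\end{lemma}
\begin{proof}
For $b\le K_3$, let $\zeta_b$ be the number of neighbors of $b$ that exceed $K_3$. These are independent binomial variables, and w.o.p.\ $|\zeta_b-d|\le L\sqrt d$. By \ref{G4}, $s_1(b)=\zeta_b+\tO(1)$. Replacing $s_1(b)$ by $\zeta_b$ changes $Y_b$ by $\tO(1/d)$, so we make this replacement. Since $Y_b=-b/K_3+O(Ld^{-1/2})$ and $R/K_3=d^{-1/2}$, it remains to show that whp the two largest scores differ by more than $d^{-1/2}L^{-3}$.

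Fix $b$ and condition on the other scores. The event that $Y_b$ is largest, with a margin of at most $d^{-1/2}L^{-3}$, confines $\zeta_b$ to an interval of length $O(\sqrt d/L^3)$. Within $2L\sqrt d$ of $d$, consecutive point probabilities of $\zeta_b$ have ratio $1+O(L/\sqrt d)$. So, up to $n^{-\omega(1)}$, this interval has $O(L^{-2})$ times the probability of the next $\sqrt d/L$ integers. On those, $Y_b$ is strictly largest. Summing over $b$ bounds the failure probability by $O(L^{-2})$.
\end{proof}

\subsection{The classes after the second round}

\begin{proposition}\label{prop:two}
Whp there is an integer $\sigma=(1+O(n^{-\eta}))\phi d^2/2$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{t1} We have $s_2(b)\le(1+o(1))\sigma$ for all $b$, and
\[
s_2(b)=\sigma\,\frac{s_1(b)}d\Big(1+\tO\Big(\frac1{\phi d}+\frac bd\Big)\Big)\qquad(b\le K_3L^3).
\]
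\item\label{t2} For $b\in Z_0$, only $\tO(\phi d^2)$ planted edges of $\mc H_2$ meet $V_2(b)$.
\item\label{t3} There are $\Omega(n)$ ordinary vertices $v$ such that no label occurs three times, at time $2$, among $v$ and its planted neighbors.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mc B$ be the set of $v\notin Z$ that lie on a triangle meeting $Z$, lie on a $4$-cycle with at least two vertices in $Z$, or have three common neighbors with a vertex of $Z$. The expected numbers of these subgraphs are $O(|Z|n^2p^3)$, $O(|Z|^2n^2p^4)$, and $O(|Z|n^4p^6)$, all of which are $\tO(d^2)$. So whp $|\mc B|\ll n$. If $v\notin Z\cup\mc B$, then $m_2(v)\le2$, and a label with two votes at $v$ gets them either from $v$ and the vertex $\ell_1(v)$, or from two neighbors outside $Z$.

Expose all pairs meeting $Z$. This determines $\ell_1$ and leaves the other pairs independent. Put $q_b=p|V_1(b)\setminus Z|\lesssim1/d$. By \eqref{eq:s1},
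\begin{equation}\label{eq:rate}
\sum_bq_b^2/2=d^3/(4n)+\tO(d^{-1/2}).
\end{equation}

\emph{Step 1: candidates.} Call $v\notin Z$ a \emph{candidate} if the time-$1$ labels of $v$ and of its neighbors in $Z$ are distinct and lie outside $Z_0$. Let $\kappa n$ be the number of candidates. The set $Z\cap N[Z_0]$ has size $\tO(d)$, so the requirement about $Z_0$ excludes only $\tO(d^2)$ vertices. Apart from these and $\mc B$, a vertex $v\notin Z$ is a candidate exactly when the vertex $b=\ell_1(v)$ has $\ell_1(b)\ne b$. The events $\ell_1(b)\ne b$ are independent, with probabilities $1-(1-p)^{b-1}$. By \eqref{eq:s1} and Hoeffding's inequality, whp
\[
\kappa=p\sum_{b\in Z}(1-p)^{b-1}\big(1-(1-p)^{b-1}\big)+O(n^{-\eta})=\tfrac12+O(n^{-\eta}).
\]

\emph{Step 2: class sizes.} For $v\notin Z$, the numbers $X_b$ of its neighbors in $V_1(b)\setminus Z$ are independent binomial variables. Put $\varphi=\prod_b\mb P[\Bin(|V_1(b)\setminus Z|,p)\le1]$. By \eqref{eq:rate}, $\varphi=(1+\tO(d^{-1/2}))\phi$.

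A candidate is single and takes the label $b\in Z_0$ exactly when $X_b=1$, $X_x=0$ for $x<b$ and for the $\tO(1)$ labels $x$ that it already sees, and $X_x\le1$ for all other $x$. This has probability
\[
(1+\tO(1/d))\,\varphi\,q_b\exp\Big(-\sum_{x<b}q_x\Big).
\]
Any other vertex of $V_2(b)$ has two votes for $b$, or lies in $B_2(b)\cap\mc S$, or lies in $B_2(b)\cap B_1(x)$ for some $x\in Z\cap N[Z_0]$. There are $\tO(d)$ such vertices, by \ref{G3}, \ref{G5}, and Lemma~\ref{lem:basic}\ref{b2},\ref{b3}. Chernoff's bound now gives
\[
s_2(b)=\kappa\varphi\,d\,s_1(b)\exp\Big(-\sum_{x<b}q_x\Big)+\tO(d)\qquad(b\in Z_0).
\]
With Lemma~\ref{lem:basic}\ref{b1}, this proves \ref{t1} for $\sigma=\lfloor\kappa\varphi d^2\rfloor$.

\emph{Step 3: planted edges.} After exposing the neighborhood of a given vertex, each of its neighbors outside $Z$ is single with probability $O(\phi)$. So w.o.p.\ every vertex has $\tO(\phi d)$ single neighbors.

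Let $u\in V_2(b)\setminus\{b\}$. Then $m_2(u)=\nu_1(u,b)\lesssim1$. Thus $u$ has $\tO(1)$ parents, and it has at most $s_1(u)\le m_2(u)\lesssim1$ children in round $1$. A child of $u$ in round $2$ that is not single has a second vote for $\ell_1(u)$. By \ref{G2} there are $\tO(1)$ such children; when $\ell_1(u)=u$, we use here that $s_1(u)\lesssim1$. Single children occur only if $u$ is special, and $V_2(b)$ has $\tO(d)$ special vertices. This proves \ref{t2}.

\emph{Step 4: vertices with no triple.} Let $J_0$ and $J_1$ be the sets of labels in $(0,1/(pL)]$ and $(1/(pL),2/(pL)]$, and let $U_i=\bigcup_{b\in J_i}V_1(b)\setminus Z$. Then $\sum_{b\in J_i}q_b^2/2=c/2+o(1)$. Expose the pairs between $U_0$ and $U_1$. Call $w\in U_1$ \emph{mobile} if it has two neighbors in $U_0$ with the same label. These events are independent and have probability $\Omega(1)$. So w.o.p.\ a constant fraction of each class $V_1(b)$, $b\in J_1$, is mobile.

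There are $\Omega(n)$ vertices $v\notin Z$ with $1/p<\ell_1(v)\le2/p$, and all are ordinary. For each of them, independently and with probability $\Omega(1)$, exactly one pair of its neighbors in $U_0\cup U_1$ shares a label, and both vertices of that pair are mobile. Among the $\Omega(n)$ vertices $v$ for which this happens, discard those for which $v$ or a vertex of the pair lies in $\mc B$. By \ref{G2} this removes $\tO(|\mc B|)$ vertices.

For a remaining $v$, we have $\ell_2(v)\in J_1$, its parents in round $2$ are the two mobile vertices, and their time-$2$ labels lie in $J_0$. The vertex $b=\ell_1(v)$ has $\Omega(d)$ votes for $b$ and $\tO(1)$ for any other label, so $\ell_2(b)=b>1/p$. No label occurs three times among these four vertices.

Any further planted neighbor $x$ of $v$ is a child in round $2$ with $1/p<\ell_2(x)\ne x$. Such an $x$ has $\tO(1)$ parents. It either lies in $Z\cup\mc B$, or has at most one vote for each label up to $1/p$. The last event has probability at most $\phi^{1/2}$, by the computation behind \eqref{eq:rate}. By Markov's inequality, whp only $o(n)$ vertices $v$ have such a neighbor. This proves \ref{t3}.
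\end{proof}

\section{The third round}\label{sec:jump}

In this section we condition on a history $\mc H_2$ that satisfies \eqref{eq:s1}, Lemma~\ref{lem:leader}, and Proposition~\ref{prop:two}. We take $\mc E_2=\mc S$. Note that $ps_2(b)\lesssim\phi$ for all $b$, and that $\sum_{b\in Z_0}s_2(b)\lesssim\phi n$.

For $b\in Z_0$, let $D(b)$ consist of $V_2(b)$, its planted neighbors, and its special neighbors. By Proposition~\ref{prop:two}\ref{t2} and Lemma~\ref{lem:basic}\ref{b2}, $|D(b)|\lesssim\phi d^2$. We also define
\[
\mc E=\mc S\cup\{v:\ell_2(v)\le K_3L^3\},\qquad\text{so that}\qquad|\mc E|\lesssim d^2/\phi .
\]

\subsection{Structure of the round}

\begin{lemma}\label{lem:three}
The following hold w.o.p.\ for all ordinary $v$ and all $b\in Z_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r1} We have $|(I_2(v)\cup O_2(v))\cap V_2(b)|\lesssim d$.
\item\label{r2} There are two labels $x\le K_3L^3$ with $\nu_2(v,x)\ge2$.
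\item\label{r3} For any given set $U$ determined by $\mc H_2$ and for $j\in\{2,3\}$, only $\tO(\phi^j|U|+1)$ vertices $u\in U\setminus D(b)$ have $\nu_2(u,b)\ge j$. In particular, $|V_3(b)\cap\mc E|\lesssim\phi d^2$.
\item\label{r4} The set $I_3(v)$ lies in the union of $\mc S$ and $\tO(d)$ classes from times $1$ and $2$, of total size $\tO(\phi^2n)$. Moreover, $|I_3(v)\cap V_3(b)|\lesssim\phi d^2$ and $|O_3(v)|\lesssim\phi n$.
\item\label{r5} If $v\notin\mc E$, then $|O_3(v)|\lesssim\phi^2n$, and $v$ has $\tO(\lambda)$ children in round $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{r1} By Lemma~\ref{lem:basic}\ref{b1}, a vertex in $C_2(x)$ with $x\notin Z_0$ already has a vote for $x$. Hence $O_2(v)\subseteq B_2(\ell_1(v))$, where $\ell_1(v)\ne b$. Also, $I_2(v)$ lies in the union of $\mc S$ and at most $2d$ balls $B_1(x)$ with $x\in Z$. Only $\tO(1)$ of these $x$ lie in $N[b]$. Now apply Lemma~\ref{lem:basic}\ref{b2},\ref{b3}.

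\ref{r2} Let $x\le K_3L^3$ with $x\ne\ell_2(v)$. By \ref{r1} and Lemma~\ref{lem:lower}, the label $x$ has two votes at $v$ with probability at least $(1-o(1))/K_3$, conditionally on all other pairs. So, up to an error $n^{-\omega(1)}$, the number of such labels dominates a binomial variable with mean $\Omega(L^3)$.

\ref{r3} A vertex outside $D(b)$ receives all its votes for $b$ along non-planted edges. Apply Lemma~\ref{lem:upper} and Chernoff's bound. By \ref{r2}, every vertex of $V_3(b)\setminus D(b)$ has two votes for $b$, so the last claim is the case $U=\mc E$.

\ref{r4} By \ref{r2}, an ordinary vertex in $C_3(x)$ already has a vote for $x$. The time-$1$ classes with a vote at $v$ have total size $O(d^2)$. The time-$2$ classes with a vote at $v$ and a label outside $Z_0$ have total size $\tO(d^2)$. By Lemma~\ref{lem:upper} and Lemma~\ref{lem:basic}\ref{b4}, $v$ has $\tO(\phi d)$ neighbors whose time-$2$ label lies in $Z_0$, and their classes have total size $\tO(\phi^2d^3)$. This proves the first claim.

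Applying \ref{r3} to every class from times $1$ and $2$ gives $|I_3(v)\cap V_3(b)|\lesssim\phi^4n+d+|D(b)|\lesssim\phi d^2$. Finally, $C_3(x)\subseteq\mc S\cup N[V_2(x)]$ has size $\tO(\phi n)$, and \eqref{eq:dual} applies.

\ref{r5} Let $x=\ell_2(v)>K_3L^3$. By \ref{r2}, the label $x$ needs three votes to win at an ordinary vertex. So an ordinary vertex of $C_3(x)$ has two votes for $x$. There are $\tO(\phi^2n)$ such vertices, by \ref{r3} if $x\in Z_0$ and by $s_2(x)\lesssim d$ otherwise. This bounds $O_3(v)$.

An ordinary child of $v$ has two votes for $x$ other than that of $v$. The set of vertices with this property is determined by $\mc H_2$ and $G-v$, and has size $\tO(\phi^2n)$. By Lemma~\ref{lem:upper} it contains $\tO(\phi^2d)=\tO(\lambda)$ neighbors of $v$. Lastly, $v$ has $\tO(1)$ special neighbors.
\end{proof}

\subsection{The profile after the round}

The next definition records the information that we propagate.

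\begin{definition}\label{def:regular}
For $t\in\{3,4,5\}$, the profile at time $t$ is \emph{regular} if the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $s_t(a)\approx n/K_t$.
\item\label{P2} For every $b\ne a$, the gap $\psi_b=1-s_t(b)/s_t(a)$ is positive and $\psi_b\gtrsim\min\{1,(R+b)/K_t\}$.
\item\label{P3} For every power of two $y\in[R,K_t]$, all but $o(y)$ labels $b\le y$ satisfy $\psi_b\lesssim y/K_t$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:three}
Whp the profile at time $3$ is regular.
\end{proposition}
\begin{proof}
\emph{Step 1: comparison with independent rows.} Let $b\in Z_0$, and condition also on the pairs that do not meet $V_2(b)$. By Lemma~\ref{lem:three}\ref{r2}, $\Theta_b(v)\ge2$ for ordinary $v$. So Lemma~\ref{lem:upper} and Chernoff's bound give, w.o.p.,
\begin{equation}\label{eq:up3}
s_3(b)\le\Phi_b(s_2(b))+\tO(\phi d^2)\lesssim\phi^2n .
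\end{equation}
For $j\ge2$, removing $\tO(d)$ trials decreases $T(s_2(b),j)$ by $\tO(\phi/d)$. Hence Lemma~\ref{lem:lower} and Lemma~\ref{lem:three}\ref{r1} give $\mb Es_3(b)\ge\mb E\Phi_b(s_2(b))-\tO(\phi d^2)$. Together with \eqref{eq:up3}, this yields
\begin{equation}\label{eq:dev3}
\mb E\,|s_3(b)-\Phi_b(s_2(b))|\lesssim\phi d^2\ll d^{-1/2}\phi^2n .
\end{equation}

\emph{Step 2: the common main term.} Put $\Psi=\sum_{v\notin\mc S}T(\sigma,m_3(v))$. Let $v$ be as in Proposition~\ref{prop:two}\ref{t3}. If $m_3(v)\ge3$, then $v$ has three non-planted edges into one class, or has one into a class that contains $v$ or a planted neighbor of $v$. By Lemma~\ref{lem:upper}, this has probability $\tO(d\phi^3+1/d+\phi)=o(1)$. So whp $\Omega(n)$ ordinary vertices have $m_3(v)=2$, and $\Psi\approx\phi^2n$.

\emph{Step 3: dependence on the label.} Let $\Psi_b=\Phi_b(\sigma)$ and $\epsilon_b=n^{-\eta}(R+b)/K_3$. For $s=(1+x)\sigma$ with $|x|\le1$, we have
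\[
T(s,2)=(1+x)^2T(\sigma,2)+\tO(\phi^3|x|+p\phi),\qquad T(s,j)=T(\sigma,j)+\tO(\phi^3|x|)\quad(j\ge3).
\]
By Proposition~\ref{prop:two}\ref{t1} and \eqref{eq:s1}, it follows that
\begin{equation}\label{eq:size}
\Phi_b(s_2(b))=(s_1(b)/d)^2\,\Psi_b+O(\epsilon_b\Psi)\qquad(b\le K_3).
\end{equation}
Next we apply \eqref{eq:theta}. The vertices of $V_3(b)$ affect $\Psi_b-\Psi$ by $\tO(\phi^4n)$. By Lemma~\ref{lem:three}\ref{r3}, each class $V_3(x)$ with $x<b$ has only $\tO(\phi^3n)$ vertices that are special or have $m_3\ge3$. The choice of $K_3$ gives $\mb P[\Bin(\sigma,p)=2]=(1+O(n^{-\eta}))/K_3$. Therefore
\[
\Psi_b=\Psi-\frac{1+O(n^{-\eta})}{K_3}\sum_{x<b}s_3(x)+O(\epsilon_b\Psi)\qquad(b\le K_3).
\]
By \eqref{eq:dev3} and Markov's inequality, whp $\sum_{x\le K_3}|s_3(x)-\Phi_x(s_2(x))|\ll R\Psi$. With \eqref{eq:size}, this lets us replace $s_3(x)$ by $\Psi_x$:
\[
\frac{\Psi_b}\Psi=1-\frac1{K_3}\sum_{x<b}\frac{\Psi_x}\Psi+O(\epsilon_b).
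\]
The discrete Gronwall inequality gives $\Psi_b/\Psi=e^{-b/K_3}+O(\epsilon_b)$. Hence
\begin{equation}\label{eq:score}
\Phi_b(s_2(b))=\Psi\,(e^{Y_b}+O(\epsilon_b))\qquad(b\le K_3).
\end{equation}

\emph{Step 4: conclusion.} The label $a$ is determined by $\mc H_2$. So \eqref{eq:dev3} and \eqref{eq:score} give whp $s_3(a)=\Psi(e^{Y_a}+O(\epsilon_a))$, which proves \ref{P1}. For $b\le K_3$, \ref{P2} follows from \eqref{eq:up3}, \eqref{eq:score}, and Lemma~\ref{lem:leader}.

For $b\in Z_0$ with $b>K_3$, \eqref{eq:theta} gives $\Psi_b\le\Psi_{\lfloor K_3\rfloor}+o(\Psi)$, and so $s_3(b)\le(e^{-1}+o(1))\Psi$. For $b\notin Z_0$ we have $s_3(b)\le2ds_2(b)\lesssim d^2\ll\Psi$. This completes \ref{P2}.

Finally, fix $y$. By \eqref{eq:dev3} and Markov's inequality, with probability $1-O(n^{-\eta})$ all but $o(y)$ labels $b\le y$ satisfy $s_3(b)\ge\Phi_b(s_2(b))-d^{-1/2}\Psi$. There are $O(L)$ values of $y$, so \eqref{eq:score} and Lemma~\ref{lem:leader} give \ref{P3}.
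\end{proof}

\section{Amplification of the lead}\label{sec:amp}

Let $t\in\{3,4\}$. In this section we condition on a history $\mc H_t$ that satisfies the assumptions of Section~\ref{sec:jump} and has regular profiles at times $3,\dots,t$. Take $\mc E_3=\mc S$ and $\mc E_4=\mc E$, and put $\mu=ps_t(a)\approx\lambda_t$.

By \ref{P3}, we can choose a power of two $y\approx K_{t+1}$, with $y\le K_{t+1}$, such that at least $y/2$ labels $b\le y$ satisfy
\begin{equation}\label{eq:contender}
\psi_b\le\mu^{-1/2}L^{-2}.
\end{equation}
Let $k$ be the largest integer with $T(s_t(a),k)\ge L^2/y$. The central limit theorem and Chernoff's bound give $\mu+\sqrt\mu\le k\le\mu+\sqrt{3\mu L}$.

\subsection{Binomial estimates}

\begin{lemma}\label{lem:bin}
We have $T(s_t(a),k)\approx1/K_{t+1}$. For $s\le s_t(a)$ and $j\ge k-\tO(1)$,
\begin{align}
T(s,j)&\le2T(s_t(a),k),\label{eq:B1}\\
\max\Big\{T(s,j)-T(s,j+1),\ \frac{T(s,j)-T(s-1,j)}p\Big\}&\le\frac L{\sqrt\mu}\,T(s_t(a),k),\label{eq:B2}\\
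T(s,j)&\le\exp\Big(-\Omega(\sqrt\mu)\Big(1-\frac s{s_t(a)}\Big)\Big)T(s_t(a),j).\label{eq:B3}
\end{align}
\end{lemma}
\begin{proof}
Write $f(s,j)=\mb P[\Bin(s,p)=j]$. Then $T(s,j)-T(s-1,j)=pf(s-1,j-1)$. In the stated range, $f$ is increasing in $s$ and decreasing in $j$. For $j$ within $\sqrt\mu$ of $k$, consecutive values of $f(s_t(a),j)$ have ratio $1+O(\sqrt{L/\mu})$. Hence $f(s_t(a),k-\tO(1))=O(\sqrt{L/\mu})\,T(s_t(a),k)$. This gives \eqref{eq:B1}, \eqref{eq:B2}, and the first assertion.

For $i\ge1$ we have $f(s,j-1+i)\le f(s,j-1)\prod_{r<i}(1+r/\mu)^{-1}$. Summing gives $T(s,j)=O(\sqrt\mu)f(s,j-1)$. So $T(s+1,j)\ge(1+\Omega(p/\sqrt\mu))T(s,j)$, and iterating proves \eqref{eq:B3}.
\end{proof}

\subsection{Structure of the round}

Call a label $b$ \emph{remote} if $b>K_{t+1}L^C$. We choose the constant $C$ so large that, by \ref{P2}, every remote label has $\psi_b\ge L^2/\sqrt\mu$.

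\begin{lemma}\label{lem:structure}
The following hold w.o.p.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s1} If $v\notin\mc E_t\cup V_{t-1}(b)$, then $v$ has $\tO(1)$ planted neighbors in $V_t(b)$.
\item\label{s2} Let $U$ be a given set determined by $\mc H_t$ and the neighborhood of at most one vertex. For every $b$, only $\tO(|U|/K_{t+1}+1)$ vertices $u\in U\setminus(\mc E_t\cup V_{t-1}(b))$ have $\nu_t(u,b)\ge k-1$. If $b$ is remote, there are none.
\item\label{s3} For $v\notin\mc E_t$ and $b\le K_{t+1}$,
\[
|I_t(v)\cap V_t(b)|\ll\frac{nR}{K_t^2},\qquad\frac1n\sum_{w\notin\mc E_t}|O_t(w)\cap V_t(b)|\ll\frac{nR}{K_t^2},\qquad|O_t(v)|\ll\frac n{\lambda_t}.
\]
\item\label{s4} Every $v\notin\mc E_t$ has at least $k$ votes for each of two labels. In particular, $\Theta_b(v)\ge k$ for all $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove all four parts for $t=3$, and then use them to prove all four parts for $t=4$.

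\ref{s1} The children of $v$ in round $t$ lie in $V_t(\ell_{t-1}(v))$, which is disjoint from $V_t(b)$. For $t=3$ the claim now follows from Lemma~\ref{lem:basic}\ref{b4}.

For $t=4$ we must also count the children of $v$ in round $3$ and its parents in round $4$. Each of these two sets lies in a set of the form $U=N(v)\cap V_3(x)$. By Lemma~\ref{lem:three}\ref{r5} and Lemma~\ref{lem:upper}, $|U|\lesssim\lambda$ for every $x$. By \ref{s2} and \ref{s4} for $t=3$,
\[
|U\cap V_4(b)|\lesssim\lambda/K_4+1+|N(v)\cap(\mc S\cup V_2(b))|\lesssim1 .
\]

\ref{s2} By \ref{s1}, each vertex in question, other than the one whose neighborhood is exposed, has $\tO(1)$ votes for $b$ that are already known. Apply Lemma~\ref{lem:upper}, \eqref{eq:B1}, and Chernoff's bound, noting that each edge affects at most two vertices. If $b$ is remote, then $ps_t(b)\le\mu-L^2\sqrt\mu$, so w.o.p.\ no such vertex has $\mu$ votes for $b$.

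\ref{s3} We claim that $|I_t(u)|\lesssim\phi^2n$ for every ordinary $u$. For $t=3$ this is Lemma~\ref{lem:three}\ref{r4}. For $t=4$, use the value of $k$ from time $3$. If $u\in C_4(x)$, then $\nu_3(u,x)\ge k-1$. Apart from $x=\ell_2(u)$, this can happen only for the $\tO(K_4)$ labels that are not remote at time $3$. By Lemma~\ref{lem:upper}, their number is dominated by a sum of independent indicators with means $\tO(1/K_4)$. So $I_4(u)$ arises from $I_3(u)$ by adding $\tO(1)$ classes from time $3$, each of size $\tO(\phi^2n)$. This proves the claim. By \eqref{eq:dual},
\begin{equation}\label{eq:avg}
\frac1n\sum_{w\notin\mc E_t}|O_t(w)\cap V_t(b)|\le\frac1n\sum_{u\in V_t(b)}|I_t(u)|\lesssim|V_t(b)\cap\mc S|+\phi^2s_t(b).
\end{equation}

For $t=3$, the first two quantities in \ref{s3} are $\tO(\phi d^2)$, by \eqref{eq:avg} and Lemma~\ref{lem:three}\ref{r3},\ref{r4}. We have $\phi d^2\ll d^{-1/2}\phi^2n\approx nR/K_3^2$. Also, $|O_3(v)|\lesssim\phi n\ll n/\lambda$.

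For $t=4$, apply \ref{s2} for $t=3$ to every class from times $1,2,3$. Together with \eqref{eq:avg}, this shows that the first two quantities are $\tO(\phi^2n/K_4+d^2)$. Since $R/K_4\approx\phi$ and $\lambda\gg d^{1/4}$, this is $\ll nR/K_4^2$. The same part, with $U=[n]$, gives $|C_4(x)|\lesssim n/K_4$ for every $x$. With Lemma~\ref{lem:three}\ref{r5}, we get $|O_4(v)|\lesssim n/K_4\ll n/\lambda_4$.

\ref{s4} Put $\xi=s_t(a)\mu^{-1/2}L^{-2}$. Then $y\xi\approx n/\lambda_t$ and $nR/K_t^2\ll\xi$. So, by \ref{s3}, at least $y/3$ of the labels in \eqref{eq:contender} satisfy $b\ne\ell_t(v)$ and $|O_t(v)\cap V_t(b)|\le\xi$. This set of labels is determined by $\mc H_t$ and $G-v$. By Lemma~\ref{lem:lower} and \eqref{eq:B2}, each of them has at least $k$ votes at $v$ with probability at least
\[
T\big(\lceil s_t(a)-3\xi\rceil,k\big)-n^{-\omega(1)}\ge\frac{L^2}{2y},
\]
conditionally on all other pairs. Up to an error $n^{-\omega(1)}$, the number of successes therefore dominates a binomial variable with mean $L^2/6$.
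\end{proof}

\subsection{Propagation of the profile}

\begin{proposition}\label{prop:step}
Whp the profile at time $t+1$ is regular.
\end{proposition}
\begin{proof}
The lead that we aim for is $\Delta=nR/K_{t+1}^2$, up to logarithmic factors. Thus $\Delta=n\lambda^2d^{-3/2}$ for $t=3$, and $\Delta=n\lambda^{7/2}d^{-3/2}$ for $t=4$. By \eqref{eq:par}, for every $b$,
\begin{equation}\label{eq:small}
|\mc E_t|+s_{t-1}(b)+\frac n{K_tK_{t+1}}+\frac n{K_{t+1}^2}+\sqrt n\ \ll\ \Delta\ \ll\ \frac n{K_{t+1}}.
\end{equation}
Put $\omega=1/(\sqrt\mu\,K_{t+1})$, so that the right side of \eqref{eq:B2} is $\tO(\omega)$.

\emph{Step 1: the upper bound.} We show that w.o.p., for all $b$,
\begin{equation}\label{eq:up}
s_{t+1}(b)\le\Phi_b(s_t(b))+O(n^{-\eta}\Delta)\lesssim n/K_{t+1}.
\end{equation}
The second inequality follows from \eqref{eq:B1} and Lemma~\ref{lem:structure}\ref{s4}. For the first, the vertices of $\mc E_t\cup V_{t-1}(b)$ are negligible by \eqref{eq:small}. So are those of $V_t(b)\cap V_{t+1}(b)$, by Lemma~\ref{lem:structure}\ref{s2}. If $b$ is remote, no other vertex takes the label $b$.

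Let $b$ not be remote, and condition also on the pairs that do not meet $V_t(b)$. Each remaining vertex $v$ has $\pi_v\lesssim1$ planted neighbors in $V_t(b)$, and it takes the label $b$ only if it has at least $\Theta_b(v)-\pi_v$ non-planted ones. Let $\theta n$ be the number of these vertices with $\pi_v\ge1$. By Lemma~\ref{lem:upper}, \eqref{eq:B2}, and Chernoff's bound, the number that take $b$ is at most
\[
\Phi_b(s_t(b))+\tO(\theta n\omega+\sqrt n).
\]
It remains to check that $\theta n\omega\ll\Delta$, that is, $\theta\ll\lambda_tR/K_t$.

For $t=4$ the right side is $\lambda^2d^{-1/2}\gg1$, and there is nothing to prove. For $t=3$ it is $\lambda d^{-1/2}$. By Lemma~\ref{lem:three}\ref{r3},\ref{r5}, the class $V_3(b)$ has $\tO(\phi d^2)$ vertices in $\mc E$, and each of its other vertices meets $\tO(\lambda)$ planted edges. So $\theta\lesssim\phi+\lambda^2/d\ll\lambda d^{-1/2}$.

\emph{Step 2: the lower bound.} Let $b\le K_{t+1}$. Apply Lemma~\ref{lem:lower} to each $v\notin\mc E_t\cup V_t(b)$ with $j=\Theta_b(v)$. By \eqref{eq:B2}, each lost trial costs $\tO(p\omega)$ in probability. By Lemma~\ref{lem:structure}\ref{s3}, the average number of lost trials is $\ll nR/K_t^2$. The total loss is therefore
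\[
\ll np\omega\cdot nR/K_t^2\approx\Delta .
\]
The terms of $\Phi_b$ with $v\in V_t(b)$ are negligible by \eqref{eq:small}. Together with \eqref{eq:up}, this gives
\begin{equation}\label{eq:dev}
\mb E\,|s_{t+1}(b)-\Phi_b(s_t(b))|\ll\Delta .
\end{equation}

\emph{Step 3: cancellation of the common competition.} Let $b\ne a$. By \eqref{eq:theta}, $\Theta_b(v)\ge\Theta_a(v)$ except in two cases. The first is $\ell_{t+1}(v)=b$. It concerns $\tO(n/K_{t+1})$ vertices, each contributing $\tO(1/K_{t+1})$ to $\Phi_b$. The second is $b<\ell_{t+1}(v)<a$. Since $a\lesssim R$, it concerns $\tO(Rn/K_{t+1})$ vertices, and for these $\Theta_b(v)=\Theta_a(v)-1$. The two cases together contribute at most $\tO(n/K_{t+1}^2+Rn\omega/K_{t+1})\ll\Delta$ to $\Phi_b-\Phi_a$. Write $\Phi=\Phi_a(s_t(a))$. By \eqref{eq:up} and \eqref{eq:B3}, w.o.p.
\begin{equation}\label{eq:compare}
s_{t+1}(b)\le e^{-\Omega(\sqrt\mu)\psi_b}\,\Phi+O(n^{-\eta}\Delta),
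\end{equation}
where $\psi_b$ is the gap at time $t$.

\emph{Step 4: the size of $\Phi$.} We claim that only $o(n)$ vertices take a remote label. By Lemma~\ref{lem:structure}\ref{s2},\ref{s4}, such a vertex $v\notin\mc E_t$ must take the label $b=\ell_{t-1}(v)$. There are at most $K_t\max_bs_{t-1}(b)\ll n$ vertices with $\ell_{t-1}(v)\le K_t$. If instead $b>K_t$, then $\psi_b\gtrsim1$. By Lemma~\ref{lem:upper}, $v$ can then reach $k$ votes for $b$ only if it has $\gtrsim\lambda_t$ planted neighbors.

The number of planted edges of $\mc H_3$ is $\tO(n+d|\mc S|)=\tO(n)$, by Lemma~\ref{lem:basic}\ref{b4}. The number of planted edges of $\mc H_4$ is $\tO(n\lambda)$, because in round $4$ each vertex has $\tO(\lambda)$ parents along edges not planted in $\mc H_3$. In both cases the total is $\ll n\lambda_t$, which proves the claim.

Some label that is not remote therefore has $\gtrsim n/K_{t+1}$ vertices at time $t+1$. By \eqref{eq:up} and \eqref{eq:compare}, $\Phi\approx n/K_{t+1}$.

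\emph{Step 5: conclusion.} By \eqref{eq:dev}, whp $s_{t+1}(a)=\Phi+O(n^{-\eta}\Delta)$, which gives \ref{P1}. We have $\sqrt\mu\,\psi_b\gtrsim\min\{1,(R+b)/K_{t+1}\}$ and $\Delta/\Phi\approx R/K_{t+1}$. So \eqref{eq:compare} gives \ref{P2}.

For \ref{P3}, let $z\in[R,K_{t+1}]$ be a power of two, and let $b\le z$ satisfy $\psi_b\lesssim z/K_t$. By \eqref{eq:theta}, the thresholds of $a$ and $b$ differ only at the $\tO(zn/K_{t+1})$ vertices whose new label is at most $\max\{a,b\}$. With \eqref{eq:B1} and \eqref{eq:B2}, this gives
\[
\Phi_b(s_t(b))\ge\Phi-\tO(zn/K_{t+1}^2).
\]
By \eqref{eq:dev} and Markov's inequality, with probability $1-O(n^{-\eta})$ all but $o(z)$ labels $b\le z$ satisfy $s_{t+1}(b)\ge\Phi_b(s_t(b))-\Delta$. A union bound over $z$ proves \ref{P3}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The contraction phase}

Let $A$ be the adjacency matrix of $G$. Vu \cite{Vu07} proved that whp $\|A-\mb EA\|\le(2+o(1))\sqrt d$ whenever $d/\log^4n\to\infty$ and $p=o(1)$. Consequently, whp every set $W\subseteq[n]$ satisfies
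\begin{equation}\label{eq:spectral}
\sum_v\big(|N[v]\cap W|-p|W|\big)^2\le9d|W| .
\end{equation}

\begin{lemma}\label{lem:contract}
Suppose that \ref{G1} and \eqref{eq:spectral} hold. Let $M_t=[n]\setminus V_t(a)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the profile at time $5$ is regular, then $|M_6|\ll n$.
\item If $|M_t|\le n/10$, then $|M_{t+1}|\le74|M_t|/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\mu=ps_5(a)\approx\lambda_5$. Suppose that $\ell_6(v)=b\ne a$. Then $\nu_5(v,b)\ge\nu_5(v,a)$, so one of these two numbers differs from its mean value, $ps_5(b)$ or $ps_5(a)$, by at least $\mu\psi_b/2$. By \eqref{eq:spectral}, \ref{P1}, and \ref{P2},
\[
|M_6|\le\frac{36d}{\mu^2}\Big(\frac{s_5(a)}{\min_{b\ne a}\psi_b^2}+\sum_{b\ne a}\frac{s_5(b)}{\psi_b^2}\Big)
\lesssim\frac d{\lambda_5^2}\Big(n+\frac n{K_5}\sum_{b\ge0}\frac{K_5^2}{(R+b)^2}\Big)
\lesssim\frac{dnK_5}{\lambda_5^2R}.
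\]
The last expression equals $nd^{3/2}\lambda^{-23/4}$, which is $\ll n$ by \eqref{eq:par}.

(ii) A vertex of $M_{t+1}$ has at least half of its closed neighborhood in $M_t$. This is at least $0.45d$ vertices, whereas $p|M_t|\le0.1d$. Apply \eqref{eq:spectral} with $W=M_t$, and note that $9/0.35^2<74$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:leader} and Propositions~\ref{prop:two} and~\ref{prop:three}, whp the profile at time $3$ is regular. Two applications of Proposition~\ref{prop:step} show that whp the profile at time $5$ is regular. Properties \ref{G1} and \eqref{eq:spectral} also hold whp. On the intersection of these events, Lemma~\ref{lem:contract} gives $|M_6|\le n^{1-\eta}$, and then
\[
|M_9|\le(74/d)^3\,n^{1-\eta}<1,
\]
because $d^3\ge n$. So every vertex has the label $a$ after round $9$, and no label changes afterward. By definition, $a$ maximizes $s_1(b)^2e^{-b/K}$ over $b\le K$. All estimates are uniform for $0.45\le c\le0.49$. \qed

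\begin{thebibliography}{99}

\bibitem{BCOTT16} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz, and L.-Y.~Tan, \emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs}, Stochastic Process. Appl. \textbf{126} (2016), 2719--2733.

\bibitem{CKLT23} D.~Chakraborti, J.~H.~Kim, J.~Lee, and T.~Tran, \emph{Majority dynamics on sparse random graphs}, Random Structures Algorithms \textbf{63} (2023), 171--191.

\bibitem{Fin92} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GS26} G.~Goel and A.~Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.

\bibitem{Har60} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{KLMP} M.~Kiwi, L.~Lichev, D.~Mitsche, and P.~Pra\l at, \emph{Consensus in label propagation on binomial random graphs}, arXiv:2302.03569.

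\bibitem{KLPSS19} C.~Knierim, J.~Lengler, P.~Pfister, U.~Schaller, and A.~Steger, \emph{The maximum label propagation algorithm on sparse random graphs}, APPROX/RANDOM 2019, LIPIcs \textbf{145}, 58:1--58:15.

\bibitem{KPS13} K.~Kothapalli, S.~V.~Pemmaraju, and V.~Sardeshmukh, \emph{On the analysis of a label propagation algorithm for community detection}, ICDCN 2013; arXiv:1210.3735.

\bibitem{PS83} S.~Poljak and M.~S\r ura, \emph{On periodical behaviour in societies with symmetric influences}, Combinatorica \textbf{3} (1983), 119--121.

\bibitem{RAK07} U.~N.~Raghavan, R.~Albert, and S.~Kumara, \emph{Near linear time algorithm to detect community structures in large-scale networks}, Phys. Rev. E \textbf{76} (2007), 036106.

\bibitem{Vu07} V.~H.~Vu, \emph{Spectral norm of random matrices}, Combinatorica \textbf{27} (2007), 721--736.

\end{thebibliography}

\end{document}
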